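\documentclass[11pt]{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\co}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\newtheorem{rmk}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Exact existence thresholds for two classes of generalized bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\equiv7\pmod 8$ be a prime modulo which $2$ has order $\frac{p-1}{2}$, and let $t_p$ be the order of a prime above $2$ in the class group of $\Q(\sqrt{-p})$. For odd $n$, we prove that a generalized bent function from $\Z_2^n\times\Z_p^m$ to $\Z_{2p}$ exists for some $m$ if and only if $n\geq t_p+2$. For an arbitrary odd prime we locate the least such $n$ among two consecutive odd numbers, or show that there is none. The proof rests on a complete description of the value distributions that a function on an elementary abelian $p$-group and its Fourier transform can have. For generalized bent functions from $\Z_q^n$ to $\Z_q$ with $q\equiv2\pmod4$, we show that $n=1$ never occurs and that every $n\geq2$ occurs if $7\mid q$ or $15\mid q$. If $q=2p^e$ with $p=2^k-1\geq7$ prime, an odd $n$ occurs exactly when $n\geq k$.
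\end{abstract}

\section{Introduction}

A Boolean function on $\Z_2^n$ is bent if all its Fourier coefficients have the same absolute value. Rothaus \cite{Rothaus}, who introduced these functions, showed that they exist exactly when $n$ is even. In 1985 Kumar, Scholtz and Welch \cite{Kumar} extended the definition to functions from $\Z_q^n$ to $\Z_q$, where $\Z_q=\Z/q\Z$. Such generalized bent functions (GBFs) make sense on every finite abelian group, and they are the same objects as group invariant Butson matrices \cite{Survey}.

The basic problem is to decide when GBFs exist. Kumar et al.\ found them on $\Z_q^n$ unless $n$ is odd and $q\equiv2\pmod4$. Work on this remaining case has consisted of nonexistence theorems \cite{Pei,Ikeda,Feng,J-D,L-D,Lv-Li,L-S,Y-D}, and the recent paper \cite{Y-D} still reports no example. Many of these theorems show that a cyclotomic field contains no integer of the required absolute value. For a family of primes $p$, Li and Deng \cite{L-D} studied the first odd dimension $t_p$ in which such integers do exist. They ruled out this dimension for functions from $\Z_{2p}^n$ to $\Z_{2p}$ and for functions from $\Z_2^n$ to $\Z_{2p}$, and they left all larger dimensions open.

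Both kinds of functions belong to the class of functions from $\Z_2^n\times\Z_p^m$ to $\Z_{2p}$. We show that the obstruction of Li and Deng holds for every $m$, and that no further obstruction does: from $n=t_p+2$ on, GBFs exist for all large $m$. For the original class of Kumar et al., we settle dimension $1$ for every $q$, and we settle all dimensions when $7\mid q$, when $15\mid q$, and when $q/2$ is a power of a Mersenne prime.

Section 2 recalls the earlier results and states ours. Section 3 proves the theorem on $\Z_2^n\times\Z_{p^e}^m$, and Section 4 proves the theorem on $\Z_q^n$. We close with the questions that remain.

\section{Previous Work and Our Main Results}

Let $G$ be a finite abelian group and $\zeta_q=\exp(2\pi i/q)$. A function $f:G\to\Z_q$ is a GBF if
$$\Big|\sum_{x\in G}\zeta_q^{f(x)}\,\overline{\chi(x)}\Big|^2=|G|$$
for every character $\chi$ of $G$. We then also call $\zeta_q^f$ bent. The GBF has \emph{type $[n,q]$} if $G=\Z_q^n$. For $q=2N$ with $N$ odd, we say that it has \emph{type $[n,m;q]$} if $G=\Z_2^n\times\Z_N^m$. Thus type $[n,n;q]$ is type $[n,q]$, and type $[n,0;q]$ means $G=\Z_2^n$.

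The following is known for odd $n$ and $q=2N$.
\medskip

(1) There is no GBF of type $[n,q]$ if $-1$ is a power of $2$ modulo $N$ \cite{Kumar}.
\medskip

(2) There is no GBF of type $[1,q]$ if $N=7$ (Pei \cite{Pei}), if every prime divisor of $N$ is self-conjugate modulo $N$ (Ikeda \cite{Ikeda}), or if $N=3^a7^b$ (Ying and Deng \cite{Y-D}).
\medskip

(3) Let $p\equiv7\pmod8$ be a prime modulo which $2$ has order $\frac{p-1}2$, and suppose that $e=1$ or $2^{p-1}\not\equiv1\pmod{p^2}$. Let $t_p$ be the order of a prime $\fp$ above $2$ in the class group of $\Q(\sqrt{-p})$; it is odd. There is no GBF of type $[n,2p^e]$ for $n<t_p$ (K.~Feng \cite{Feng}). There is none of type $[t_p,2p^e]$ or $[t_p,0;2p^e]$ (Li and Deng \cite{L-D}, extending \cite{Pei,J-D}).
\medskip

(4) If a GBF of type $[n,2p^e]$ exists, with $p$ an odd prime, then $n\neq1$ and $p\leq 2^{2n}+2^n+1$. Moreover $p=7$ if $n=3$, and $p\in\{7,23,31,73,89\}$ if $n=5$ (Leung and Schmidt \cite{L-S}).
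\medskip

One construction from a neighbouring subject is also relevant.
\medskip

(5) T.~Feng \cite{TFeng} found relative difference sets with parameters $(p(p+1),p,p(p+1),p+1)$ for every Mersenne prime $p$. Its bearing on GBFs of type $[n,q]$ seems to have gone unnoticed; see Remark~\ref{rmk:feng}.
\medskip

For an odd prime $p$, let $\tau_p$ be the least odd positive integer $t$ such that $\alpha\bar\alpha=2^t$ for some $\alpha\in\Z[\zeta_p]$. We put $\tau_p=\infty$ if there is no such $t$.

\begin{thm}\label{main}
Let $p$ be an odd prime, let $e\geq1$, and let $n$ be odd.
\begin{enumerate}
\item[(a)] If $n\geq\tau_p+2$, then a GBF of type $[n,m;2p^e]$ exists for every $m\geq m_0$, where $m_0$ depends only on $p$.
\item[(b)] Suppose that $e=1$ or $2^{p-1}\not\equiv1\pmod{p^2}$. If $n<\tau_p$, then there is no GBF of type $[n,m;2p^e]$ for any $m\geq0$. The same holds for $n=\tau_p$ if $2$ has order $\frac{p-1}{2}$ modulo $p$, or if $p$ is a Mersenne prime.
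\end{enumerate}
In particular, for $p$ and $e$ as in {\rm(3)}, a GBF of type $[n,m;2p^e]$ exists for some $m$ if and only if $n\geq t_p+2$.
\end{thm}

\begin{thm}\label{second}
Let $q\equiv2\pmod4$.
\begin{enumerate}
\item[(a)] There is no GBF of type $[1,q]$.
\item[(b)] Let $k\geq3$ be odd. Suppose that $2^k=A+B$, where $A$ and $B$ are odd positive integers all of whose prime divisors divide $q$. Then a GBF of type $[n,q]$ exists for every odd $n\geq k$. In particular, if $7\mid q$ or $15\mid q$, then a GBF of type $[n,q]$ exists if and only if $n\geq2$.
\item[(c)] Let $p=2^k-1\geq7$ be prime, let $e\geq1$, and let $n$ be odd. A GBF of type $[n,2p^e]$ exists if and only if $n\geq k$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:tau}
The number $\tau_p$ is finite exactly when the order $s$ of $2$ modulo $p$ is odd. If $s$ is odd, a Gauss sum of order $p$ over the field with $2^s$ elements shows that $\tau_p\leq s$. If $s$ is even, the primes above $2$ are unramified and fixed by complex conjugation, so $\alpha\bar\alpha=2^t$ forces $t$ to be even. We shall see that $\tau_p=t_p$ for the primes in {\rm(3)}, and that $\tau_p=k-2$ for $p=2^k-1\geq7$.
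\end{rmk}

The table gives, for some small primes, the least odd $n$ for which a GBF of type $[n,m;2p^e]$ exists for some $m$. The values of $t_p$ are taken from \cite{L-D}.

\begin{center}
\begin{tabular}{l*{11}{c}}
$p$ &7&23&31&47&71&79&103&127&167&191&199\\
\hline
$\tau_p$ &1&3&3&5&7&5&5&5&11&13&9\\
least $n$ &3&5&5&7&9&7&7&7&13&15&11
\end{tabular}
\end{center}

The main work lies in Theorem~\ref{main}(a). We regard a function on $\Z_2^n\times\Z_p^m$ as a vector-valued function $T$ on $\Z_p^m$. To be bent is then a condition on the values of $T$ and the values of its Fourier transform, wherever these values are placed. Theorem~\ref{real} below says that, if $m$ may be large, two obvious invariants decide which values can occur together. The reason is that one Fourier transform on a large group can imitate any sequence of small Fourier transforms and rearrangements.

\section{Proof of Theorem~\ref{main}}

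For the basic facts on cyclotomic fields we refer to \cite{Wash}. We write $V=\Z_2^n$, and $\psi$ always denotes a character of $V$. For the odd prime $p$ we put $\zeta=\zeta_p$ and $\Theta=\sum_{x\in\Z_p}\zeta^{x^2}$, so that $\Theta\bar\Theta=p$ and $\bar\Theta=\pm\Theta$.

We begin with part (b). For the moment let $N$ be any odd positive integer, $\co=\Z[\zeta_N]$ and $H=\Z_N^m$. Let $f$ be a GBF of type $[n,m;2N]$ with $n\geq1$. For each character $\chi$ of $H$ put
$$c_\chi(v)=\sum_{h\in H}\zeta_{2N}^{f(v,h)}\,\overline{\chi(h)},\qquad g_\chi=\sum_{v\in V}c_\chi(v)\,v\in\co[V].$$
The Fourier coefficients of $f$ are the numbers $\psi(g_\chi)$. For fixed $\chi$ they are congruent to each other modulo $2$. Also $g_\chi\bar g_\chi=2^n|H|$ in the group ring, where the bar acts on coefficients. The first lemma is a short form of the parity argument behind \cite{Ikeda,J-D,L-D}.

\begin{lem}\label{parity}
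Let $\fP$ be a prime of $\co$ above $2$. There is a $\chi$ with $|c_\chi(0)|^2\notin\fP$. For this $\chi$, every $\psi(g_\chi)$ lies in $\fP\cap\overline\fP$.
\end{lem}

\begin{proof}
By Parseval's identity $\sum_\chi|c_\chi(0)|^2=|H|^2$ is odd, so $\chi$ exists. Suppose that $\psi(g_\chi)\notin\fQ$, where $\fQ$ is $\fP$ or $\overline\fP$. Since $V$ has exponent $2$, we have $g_\chi^2\equiv\psi(g_\chi)^2\pmod2$. Multiplying $g_\chi\bar g_\chi\equiv0\pmod 2$ by $g_\chi$, we get $\bar g_\chi\equiv0\pmod\fQ$. Hence the real number $|c_\chi(0)|^2$ lies in $\fQ$, and so in $\fP$. This is a contradiction.
\end{proof}

Now let $N=p^e$, and let $\sigma$ be the automorphism $\zeta_N\mapsto\zeta_N^2$. The next lemma is essentially in \cite{Feng,L-D}.

\begin{lem}\label{descent}
Suppose that $e=1$ or $2^{p-1}\not\equiv1\pmod{p^2}$. If $F\in\co$ and $F\bar F=2^np^j$, then $F=\Theta^j\zeta_N^i\beta$ for some $i$, where $\beta\in\Z[\zeta]$, $\beta\bar\beta=2^n$ and $\sigma(\beta)=\pm\beta$.
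\end{lem}

\begin{proof}
There is only one prime above $p$, so $\alpha=F/\Theta^j$ is integral and $\alpha\bar\alpha=2^n$. As $\sigma$ fixes the primes above $2$, the quotient $\sigma(\alpha)/\alpha$ is a unit. Its conjugates have absolute value $1$, so it equals $\pm\zeta_N^i$ for some $i$. Then $\beta=\zeta_N^{-i}\alpha$ satisfies $\sigma(\beta)=\pm\beta$. By hypothesis the group $\mathrm{Gal}(\Q(\zeta_N)/\Q(\zeta))$ lies in $\langle\sigma\rangle$. Having odd order, it lies in $\langle\sigma^2\rangle$ and fixes $\beta$.
\end{proof}

Let $p$ be as in (3), and apply the lemma with $e=1$ to a solution of $\alpha\bar\alpha=2^t$ with $t$ odd. Here $\sigma$ has odd order, so $\sigma(\beta)=\beta$ and $\beta\in\Q(\sqrt{-p})$. Thus $(\beta)=\fp^a\bar\fp^{\,t-a}$ for some $0\leq a\leq t$. So $t_p$ divides the odd number $t-2a$, and $t\geq t_p$. A generator of $\fp^{t_p}$ gives a solution with $t=t_p$. Therefore $\tau_p=t_p$.

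\begin{lem}\label{mersenne}
Let $p=2^k-1\geq7$ be prime. Then $\tau_p=k-2$. If $\beta,\beta'\in\Z[\zeta]$ satisfy $\beta\bar\beta=\beta'\bar\beta'=2^{k-2}$ and $\beta\equiv\beta'\pmod2$, then $\beta'=\pm\beta$.
\end{lem}

\begin{proof}
Note that $k$ is odd. Let $\beta=\sum_{i\in\Z_p}c_i\zeta^i$ with $c_i\in\Z$, and let $\beta\bar\beta=2^t$ with $t$ odd. In $\Z[X]/(X^p-1)$ we have
$$\Big(\sum c_iX^i\Big)\Big(\sum c_iX^{-i}\Big)=2^t+\lambda\sum X^i$$
for an integer $\lambda$. Hence $(\sum c_i)^2=2^t+\lambda p$ and $\sum c_i^2=2^t+\lambda$. Since $2^k\equiv1\pmod p$, we get $\sum c_i\equiv\pm2^{(t+k)/2}\pmod p$. We may change the sign of $\beta$ and add a constant to all the $c_i$, so we may assume that $\sum c_i=2^{(t+k)/2}$. Then $\lambda=2^t$, and
$$2^{(t+k)/2}=\sum c_i\leq\sum c_i^2=2^{t+1}.$$
Thus $t\geq k-2$. The value $k-2$ is attained by $\frac{1+\sqrt{-p}}2$.

If $t=k-2$, then $(c_i)$ is a $0$--$1$ vector with $2^{k-1}$ ones. Two $0$--$1$ vectors give the same class modulo $2$ only if they are equal or complementary. The complement of $(c_i)$ has $2^{k-1}-1$ ones, and the last assertion follows.
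\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose that $f$ exists. By Lemma~\ref{descent}, $n\geq\tau_p$. Let $n=\tau_p$, and take $\fP$ and $\chi$ as in Lemma~\ref{parity}. Write
$$\psi(g_\chi)=\Theta^{em}\zeta_N^{i_\psi}\beta_\psi,\qquad 0\leq i_\psi<p^{e-1},\quad \beta_\psi\in\Z[\zeta],\quad\beta_\psi\bar\beta_\psi=2^n.$$
By the minimality of $\tau_p$, no $\beta_\psi$ is divisible by $2$.

If $2$ has order $\frac{p-1}2$ modulo $p$, there are just two primes of $\Z[\zeta]$ above $2$. They are complex conjugate because $\tau_p$ is finite. By Lemma~\ref{parity}, $\beta_\psi$ lies in both, so it is divisible by $2$. This is a contradiction.

Now let $p$ be a Mersenne prime; $p\geq7$ because $\tau_3=\infty$. The $\zeta_N^i$ with $0\leq i<p^{e-1}$ form a basis of $\co$ over $\Z[\zeta]$, and the $\psi(g_\chi)$ are congruent modulo $2$. So the $i_\psi$ are all equal and the $\beta_\psi$ are congruent modulo $2$. By Lemma~\ref{mersenne}, all the $\psi(g_\chi)$ equal $\pm F$ for one $F\in\co\setminus2\co$. Then $c_\chi(0)=2^{-n}\sum_\psi\psi(g_\chi)=2^{-n}uF$ with $u\in\Z$. As $c_\chi(0)$ is integral, $2^n$ divides $u$. So $|c_\chi(0)|^2$ is a multiple of the even integer $F\bar F$, contrary to the choice of $\chi$.
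\end{proof}

We turn to part (a). Let $R=\Z[\zeta,1/p]$. Both $\Theta$ and $1-\zeta$ are units of $R$, and we put $\vartheta=(1-\zeta)^{-1}$. By a \emph{space} we mean a group $\Z_p^k$, $k\geq0$, with the standard dot product. Fix $d\geq1$. For $S:\Z_p^k\to R^d$ define
$$\cF S(\xi)=\Theta^{-k}\sum_xS(x)\zeta^{-2x\cdot\xi},\qquad\text{so that}\qquad\cF^{-1}S(x)=\bar\Theta^{-k}\sum_\xi S(\xi)\zeta^{2x\cdot\xi}.$$
The operator $\cF$ is unitary, $\cF^4=1$, and $\cF$ sends $\zeta^{x\cdot x}$ to $\zeta^{-\xi\cdot\xi}$. A subscript on $\cF$ indicates a transform in some of the variables only.

For a column vector $x\in R^d$, let $x^\dagger$ be its conjugate transpose and let $[x]$ be its orbit under multiplication by $\zeta$. A \emph{weighting} is a finite formal sum $\sum w_i[x_i]$ with positive $w_i\in\Z[1/p]$. Its \emph{span} is the $R$-module generated by the $x_i$, and its \emph{covariance} is the matrix $\sum w_ix_ix_i^\dagger$. It is a \emph{distribution} if $\sum w_i=1$. The distribution of $S:\Z_p^k\to R^d$ is $p^{-k}\sum_x[S(x)]$, and every distribution arises in this way.

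\begin{thm}\label{real}
Let $\mu$ and $\nu$ be distributions on $R^d$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $m$ there is a function $T:\Z_p^m\to R^d$ such that $T$ has distribution $\mu$ and $\cF T$ has distribution $\nu$.
\item[(ii)] $\mu$ and $\nu$ have the same span and the same covariance.
\end{enumerate}
\end{thm}

That (i) implies (ii) is clear, since $\cF$ is a unitary matrix over $R$. The converse needs four lemmas. The first adapts van Dam's observation \cite{vanDam} that gates of the form $x_*+y_*=xy$ allow two parties to compute any function as a sum of two shares. Here the inputs of the gates must be linear, which leads to triangular systems like those of Lazebnik and Ustimenko \cite{L-U}.

\begin{lem}\label{split}
Let $X',Y'$ be spaces and let $\theta:X'\times Y'\to\Z_p$ be any function. There is an even $r\geq0$ with the following property. Put $X=X'\times\Z_p^r$ and $Y=Y'\times\Z_p^r$, and write $x=(x',x'')$ and $y=(y',y'')$ for their elements. Then there are a set $W\subset X\times Y$ and functions $P:X\to\Z_p$, $Q:Y\to\Z_p$ such that:
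\begin{enumerate}
\item[(i)] for each $y$, the set $\{x:(x,y)\in W\}$ is the graph of an affine map $X'\to\Z_p^r$, and for each $x$, the set $\{y:(x,y)\in W\}$ is the graph of an affine map $Y'\to\Z_p^r$;
\item[(ii)] $\theta(x',y')=P(x)+Q(y)$ for all $(x,y)\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $r=0$ and $W=X'\times Y'$. In one \emph{step} we choose a coordinate $x_i$ of $x$ and a coordinate $y_j$ of $y$, append new coordinates $x_*$ to $x$ and $y_*$ to $y$, and impose the equation
$$x_*+y_*=x_iy_j.$$
For fixed $y$ this makes $x_*$ an affine function of $x_i$. For fixed $x$ it makes $y_*$ an affine function of $y_j$. So a step preserves (i). It also preserves every identity already valid on $W$.

First let $P(x)$ be a polynomial and $y_j$ a coordinate. We claim that after finitely many steps
\begin{equation}\label{eq:lin}
P(x)\,y_j=P_1(x)+\ell(y)\quad\text{on }W,
\end{equation}
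where $P_1$ is a polynomial and $\ell$ is linear. It is enough to treat a monomial $P$, and we use induction on its degree. The case $P=1$ is trivial. If $P=P_0x_i$, one step gives $Py_j=P_0x_*+P_0y_*$, and the induction hypothesis applies to $P_0y_*$.

Next let $P(x)$ be a polynomial and $Q(y)$ a monomial. We claim that after finitely many steps $PQ$ is a polynomial in $x$ plus a polynomial in $y$. This is trivial for $Q=1$. If $Q=y_jQ_0$, then \eqref{eq:lin} gives $PQ=P_1(x)Q_0(y)+\ell(y)Q_0(y)$, and we use induction on the degree of $Q$.

Every function on $X'\times Y'$ is a polynomial, so we obtain (ii). If $r$ is odd, we make one more step.
\end{proof}

Fix a distribution $\mu$. Call a function $S:K\to R^d$ on a space $K$ \emph{reachable} if there are a space $C$ and a function $T:C\times K\to R^d$ with distribution $\mu$ such that
\begin{equation}\label{eq:reach}
\cF T(c,x)=\zeta^{\theta(c,x)}S(x+a(c))
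\end{equation}
for some functions $\theta:C\times K\to\Z_p$ and $a:C\to K$. Then $\cF T$ and $S$ have the same distribution. The next proof uses an array whose rows and columns are both Fourier spectra, as in Agievich's bent rectangles \cite{Agievich}.

\begin{lem}\label{closure}
Let $S:K\to R^d$ be reachable. Then so are the following functions:
\begin{enumerate}
\item[(a)] $\zeta^\varphi S$, for every $\varphi:K\to\Z_p$;
\item[(b)] $\cF S$ and $\cF^{-1}S$;
\item[(c)] the transform of $S$, or its inverse transform, in any set of coordinates;
\item[(d)] every function with the same distribution as $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In \eqref{eq:reach}, replace $\theta(c,x)$ by $\theta(c,x)-\varphi(x+a(c))$.

(b) Take $T,\theta,a$ as in \eqref{eq:reach}. Apply Lemma~\ref{split} with $X'=C\times K$ and $Y'=K$ to the function $\theta(c,\kappa+y')$ of $x'=(c,\kappa)$ and $y'$. Define $Z:X\times Y\to R^d$ to be zero outside $W$, and on $W$ put
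\begin{equation}\label{eq:Z}
Z(x,y)=\Theta^r\zeta^{-Q(y)}\,\cF T(c,\kappa+y')=\Theta^r\zeta^{P(x)}\,S(y'+\kappa+a(c)).
\end{equation}
The two expressions agree by \eqref{eq:reach} and Lemma~\ref{split}(ii). Let $T_1=\cF_X^{-1}Z$, so that $\cF T_1=\cF_YZ$. Below, $\zeta^*$ denotes a power of $\zeta$ that may depend on all the variables.

For fixed $y$, the set $W$ is given by $x''=L_yx'+u_y$ for a matrix $L_y$ and a vector $u_y$. Since $r$ is even, $\Theta^r=\bar\Theta^r$. Summing the first expression in \eqref{eq:Z} over $x'$, we find
$$T_1(z',z'',y)=\zeta^*\,T(z'+L_y^{\mathsf T}z'').$$
So $T_1$ has distribution $\mu$. For fixed $x$, the set $W$ is given by $y''=M_xy'+w_x$. Summing the second expression over $y'$, we find
$$\cF T_1(x,\eta',\eta'')=\zeta^*\,\cF S(\eta'+M_x^{\mathsf T}\eta'').$$
This is \eqref{eq:reach} for $\cF S$, with $(x,\eta'')$ in the role of $c$. Finally $\cF^{-1}=\cF^3$.

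(c) Let $D$ be multiplication by $\zeta^{-x_i^2}$. Completing the square shows that $\cF^{-1}D\cF$ is convolution with $\Theta^{-1}\zeta^{x_i^2}$ in the $i$th coordinate. Hence $\cF_i=D\cF^{-1}D\cF D$, which is Bluestein's identity \cite{Bluestein}. Now use (a), (b) and $\cF_i^{-1}=\cF_i^3$.

(d) Adding a dummy variable $z$ does not affect reachability. In one direction we multiply $T$ by $\zeta^{z\cdot z}$, and in the other we move $z$ into $C$. After adding dummy variables, two functions with the same distribution differ by a factor $\zeta^\varphi$ and a permutation of their common domain. So it suffices to show that $S\circ\pi^{-1}$ is reachable for each permutation $\pi$ of $K=\Z_p^k$.

We work with functions $U(x,z)$ on $K\times K$. For any map $b:K\to K$, the operator $\cF_z^{-1}\zeta^{2z\cdot b(x)}\cF_z$ sends $U(x,z)$ to $U(x,z+b(x))$. So this substitution preserves reachability, and so does the one with $x$ and $z$ interchanged. Let $\delta$ be the indicator function of $0$. Starting from $U(x,z)=S(x)$, we apply $\cF_z$, two such substitutions and $\cF_x^{-1}$. We obtain in turn
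$$\bar\Theta^kS(x)\delta(z),\quad\bar\Theta^kS(x)\delta(z-\pi(x)),\quad\bar\Theta^kS(\pi^{-1}(z))\delta(x),\quad S(\pi^{-1}(z)).$$
Dropping the dummy variable $x$ finishes the proof.
\end{proof}

By (d) we may speak of reachable distributions. The distribution $\mu$ is itself reachable. Indeed, if $S$ has distribution $\mu$, then $\cF S$ is reachable with $C=0$, and (b) applies.

Let $(x_i)_{i\in\Z_p}$ be a tuple in $R^d$, and let $(\hat x_i)$ be its image under $\cF$. A \emph{move} replaces a weighting $\rho+w\sum_i[x_i]$ by $\rho+w\sum_i[\hat x_i]$, or conversely. Here $\rho$ is any weighting, possibly zero, and $w\in\Z[1/p]$ is positive. We write $\rho\sim\rho'$ if $\rho$ and $\rho'$ are joined by finitely many moves. Such relations can be added, and multiplied by positive elements of $\Z[1/p]$.

\begin{lem}\label{move}
If $\nu\sim\mu$, then $\nu$ is a reachable distribution.
\end{lem}

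\begin{proof}
Moves preserve the total weight. Consider a distribution $\rho+w\sum[x_i]$. For large $k$ it is the distribution of a function on $\Z_p\times\Z_p^{k-1}$ of the following kind. On $wp^k$ of the lines in the first direction the function is $(x_i)_i$, and on each other line it has the form $(\zeta^{i^2}y)_i$. The transform in the first coordinate sends $(\zeta^{i^2}y)_i$ to $(\zeta^{-i^2}y)_i$, so the new function has distribution $\rho+w\sum[\hat x_i]$. By Lemma~\ref{closure}(c), one of the two distributions is reachable if and only if the other is.
\end{proof}

\begin{lem}\label{equiv}
If the distributions $\mu$ and $\nu$ have the same span $\Lambda$ and the same covariance, then $\mu\sim\nu$.
\end{lem}

\begin{proof}
\emph{Step 1. There is a weighting $\rho$ supported on $\Lambda$ with $\mu+\rho\sim\nu+\rho$.}

Let $\mathcal M$ be the $\Z[1/p]$-module generated by the orbits $[x]$, $x\in\Lambda$, subject to the relations $\sum[x_i]=\sum[\hat x_i]$ for all $p$-tuples in $\Lambda$. Suppose that $\sum x_i=0$ and $y\in\Lambda$. The tuples $(x_i+y)_i$, $(x_i)_i$ and $(y)_i$ have the transforms
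$$(\bar\Theta y,\hat x_1,\dots,\hat x_{p-1}),\qquad(0,\hat x_1,\dots,\hat x_{p-1}),\qquad(\bar\Theta y,0,\dots,0).$$
Hence $\sum[x_i+y]+p[0]=\sum[x_i]+p[y]$ in $\mathcal M$. In terms of
$$\Delta(x,y)=[x+y]-[x]-[y]+[0],$$
this says that $\sum_i\Delta(x_i,y)=0$. We have $\Delta(0,y)=0$ and $p\geq3$, so the tuples $(x,-x,0,\dots,0)$ and $(x,x',-x-x',0,\dots,0)$ show that $\Delta$ is additive in its first argument. Being symmetric, it is $\Z[1/p]$-bilinear. Moreover $\Delta(\zeta x,\zeta y)=\Delta(x,y)$, and so $\Delta(cx,y)=\Delta(x,\bar cy)$ for all $c\in R$. Thus $\Delta$ factors through $\Lambda\otimes_R\bar\Lambda$.

The ring $R$ is a Dedekind domain, so $\Lambda$ is projective and $\Lambda\otimes_R\bar\Lambda$ is torsion-free. The map $x\otimes\bar y\mapsto xy^\dagger$ is therefore injective. So there is a $\Z[1/p]$-linear map $\Phi$, from the $R$-module generated by the matrices $xy^\dagger$ with $x,y\in\Lambda$ to $\mathcal M$, such that $\Phi(xy^\dagger)=\Delta(x,y)$. Since $\zeta\vartheta+1=\vartheta$ and $[\zeta\vartheta x]=[\vartheta x]$,
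$$\Phi(\zeta\vartheta\,xx^\dagger)=\Delta(\zeta\vartheta x,x)=[0]-[x].$$
It follows that the class of a distribution in $\mathcal M$ depends only on its covariance. Hence, as formal sums, $\mu-\nu=\sum_jw_j(\rho_j'-\rho_j)$ with $w_j>0$ and $\rho_j'\sim\rho_j$, all supported on $\Lambda$. We take $\rho=\sum w_j\rho_j$.

\emph{Step 2. For any finite subset of $\Lambda$, there is a distribution $\mu_1\sim\mu$ that gives positive weight to each of its elements.}

Let $E$ be the set of $x\in\Lambda$ that have positive weight in some $\mu_1\sim\mu$. By dividing $\mu$ into $p^j$ equal parts and moving the parts separately, we can give positive weight to finitely many elements of $E$ at once. So we must show that $E=\Lambda$. We also see that if a $p$-tuple has its entries in $E$, then so do its images under $\cF$ and $\cF^{-1}$.

Let $x,y\in E$. The tuple $(x,\dots,x)$ gives $0\in E$ and $\bar\Theta x\in E$. The tuple $(x,y,0,\dots,0)$ then gives $(x+y)/\Theta\in E$ and $(x+y)/\bar\Theta\in E$. So $E$ is closed under addition and under division by $\Theta\bar\Theta=p$. It is closed under multiplication by $\zeta$, and hence by $-1=\zeta+\dots+\zeta^{p-1}$. Thus $E$ is an $R$-module containing the support of $\mu$, and $E=\Lambda$.

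\emph{Step 3. We remove $\rho$.}

Step 2 applies to $\nu$ as well. So for some $\epsilon=p^{-j}$, $j\geq1$, there are weightings $\mu',\nu'$ with
$$p^{-1}\mu\sim\epsilon\rho+\mu',\qquad p^{-1}\nu\sim\epsilon\rho+\nu'.$$
For $s=0,\epsilon,2\epsilon,\dots,1-\epsilon$ put $\lambda_s=(1-s-\epsilon)\mu+s\nu$. One of the two coefficients is at least $(1-\epsilon)/2\geq1/p$, so $\lambda_s\sim\epsilon\rho+\lambda_s'$ for a weighting $\lambda_s'$. By Step 1,
$$\epsilon\mu+\lambda_s\sim\epsilon(\mu+\rho)+\lambda_s'\sim\epsilon(\nu+\rho)+\lambda_s'\sim\epsilon\nu+\lambda_s.$$
That is, $(1-s)\mu+s\nu\sim(1-s-\epsilon)\mu+(s+\epsilon)\nu$. These relations join $\mu$ to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Under (ii), Lemmas~\ref{move} and~\ref{equiv} show that $\nu$ is reachable. The function $T$ in \eqref{eq:reach} then satisfies (i).
\end{proof}

It remains to find the right $\mu$ and $\nu$. Let $t=\tau_p$ be finite, $n=t+2$ and $d=2^n\geq8$. Index the standard basis $e_v$ of $R^d$ by $v\in V$. Choose $\alpha\in\Z[\zeta]$ with $\alpha\bar\alpha=2^t$. By minimality $\alpha$ is not divisible by $2$. The prime $2$ is unramified and the Galois group is transitive on the primes above it, so no prime contains all the conjugates of $\alpha$. Thus the conjugates of $\alpha$ generate the unit ideal, and so do their squares.

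A \emph{root} is a vector $\pm e_v\pm e_w$ with $v\neq w$. Below, the letter $\omega$ denotes $p$th roots of unity. We define two finite sets.
\begin{itemize}
\item $\cX$ consists of the vectors $\sum_{i=1}^{d/2}\omega_ia_i$, where the $a_i$ are roots with pairwise disjoint supports.
\item $\cY$ consists of the vectors $\omega\gamma a+\omega'\bar\gamma b$, where $\gamma$ is a conjugate of $\alpha$, and $a,b$ are orthogonal roots with the same support.
\end{itemize}
All entries of a vector in $\cX$ are $2p$th roots of unity. If $a,b$ are orthogonal roots with the same support, then one of $\sum_v\psi(v)a_v$ and $\sum_v\psi(v)b_v$ is $\pm2$ and the other is $0$. Therefore
\begin{equation}\label{eq:flat}
\Big|\sum_{v\in V}\psi(v)y_v\Big|^2=4\cdot2^t=2^n\qquad\text{for all }y\in\cY\text{ and all }\psi.
\end{equation}
The next proof combines a signed solution with a positive fractional one, a familiar device in tiling problems; compare \cite{GLT}.

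\begin{lem}\label{pair}
There are distributions $\mu$ supported on $\cX$ and $\nu$ supported on $\cY$ with the same span and the same covariance.
\end{lem}

\begin{proof}
Let $L$ be the $\Z[1/p]$-module generated by the matrices $xx^\dagger-x'x'^\dagger$, where $x,x'$ are both in $\cX$ or both in $\cY$. For integer vectors $a,b$ and $c\in R$, write $\{a,b\}_c=c\,ab^\dagger+\bar c\,ba^\dagger$. We claim that
\begin{equation}\label{eq:cross}
\{a,b\}_c\in L\qquad\text{for all orthogonal roots }a,b\text{ and all }c\in R.
\end{equation}

Orthogonal roots have disjoint or equal supports. If the supports are disjoint, extend $a_1=a$, $a_2=b$ to $d/2$ roots with disjoint supports, and let $x=\sum\omega_ia_i$. The mean of $xx^\dagger$ over all $(\omega_i)$ is $\sum a_ia_i^\dagger$. The mean over those with $\omega_1=\omega\omega_2$ is $\sum a_ia_i^\dagger+\{a,b\}_\omega$. In both means the number of terms is a power of $p$, so $\{a,b\}_\omega\in L$. The $\omega$ span $R$ over $\Z[1/p]$, and \eqref{eq:cross} follows in this case.

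If the supports are equal, let $y=\omega\gamma a+\bar\gamma b$. Then
$$yy^\dagger=2^t(aa^\dagger+bb^\dagger)+\{a,b\}_{\omega\gamma^2}.$$
Subtracting the mean over $\omega$ gives $\{a,b\}_{\omega\gamma^2}\in L$. The numbers $\omega\gamma^2$ span $R$ over $\Z[1/p]$, so \eqref{eq:cross} is proved.

Now let $a=u_1+u_2$ and $b=w_1+w_2$ be roots with disjoint supports, where the $u_i$ and $w_i$ are signed basis vectors. Each root $u_i+w_i$ is orthogonal to each root $u_j-w_j$. So \eqref{eq:cross} gives $\{a+b,a-b\}_\vartheta\in L$. Since $\vartheta+\bar\vartheta=1$,
$$\{a+b,a-b\}_\vartheta=aa^\dagger-bb^\dagger+\{a,b\}_{\bar\vartheta-\vartheta}.$$
Hence $aa^\dagger\equiv bb^\dagger\pmod L$. As $d\geq8$, any two roots are disjoint from a third, so this congruence holds for all roots $a,b$.

Take $x\in\cX$, $y\in\cY$ and any root $a$. Expanding and using \eqref{eq:cross}, we get
$$xx^\dagger\equiv\tfrac d2\,aa^\dagger=2^{t+1}aa^\dagger\equiv yy^\dagger\pmod L.$$
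By the definition of $L$, there are therefore numbers $w_x,w_y'\in\Z[1/p]$, possibly negative, with
$$\sum_{x\in\cX}w_x=\sum_{y\in\cY}w'_y=1,\qquad\sum_{x\in\cX}w_x\,xx^\dagger=\sum_{y\in\cY}w'_y\,yy^\dagger.$$

The sets $\cX$ and $\cY$ are invariant under signed permutations of the coordinates, and all their vectors have squared length $d$. So the mean of $xx^\dagger$ over either set is the identity matrix. Let $\epsilon=p^{-j}$, where $p^j-1$ is divisible by the part of $|\cX||\cY|$ prime to $p$, and put
$$\mu=\sum_{x\in\cX}\Big(\frac{1-\epsilon}{|\cX|}+\epsilon w_x\Big)[x],\qquad\nu=\sum_{y\in\cY}\Big(\frac{1-\epsilon}{|\cY|}+\epsilon w'_y\Big)[y].$$
The coefficients lie in $\Z[1/p]$, and they are all positive if $j$ is large. So $\mu$ and $\nu$ are distributions with the same covariance.

Their spans lie in the $R$-module generated by the roots. Changing one factor $\omega$ shows that the span of $\mu$ contains $(1-\zeta)a$, and that the span of $\nu$ contains $(1-\zeta)\gamma a$, for every root $a$ and every $\gamma$. So both spans contain all the roots, and they are equal.
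\end{proof}

The last lemma is a standard lifting of Maiorana--McFarland type.

\begin{lem}\label{lift}
Let $N$ be odd and $M\mid N$. If a GBF of type $[n,r;2M]$ exists, then so does one of type $[n',m;2N]$, whenever $n'\geq n$, $n'\equiv n\pmod2$ and $m>r$.
\end{lem}

\begin{proof}
The product of bent functions on $G_1$ and $G_2$ is bent on $G_1\times G_2$. The functions $(-1)^{xy}$ on $\Z_2^2$, $\zeta_M^{x^2}$ on $\Z_M$ and $\zeta_N^{x^2}$ on $\Z_N$ are bent. So we may raise $r$ to an even number at most $m$, and it suffices to turn a bent function $u$ on $G\times\Z_M^2$ into one on $G\times\Z_N^2$.

Let $N=MJ$. Write $y\in\Z_N$ as $y_0+Jy_1$ with $0\leq y_0<J$ and $y_1\in\Z_M$, and put
$$u'(g,x,y)=u(g,x\bmod M,y_1)\,\zeta_N^{xy_0}.$$
Consider the Fourier coefficient of $u'$ at the character $\chi(g)\zeta_N^{\xi x+\eta y}$. The sum over $x$ vanishes unless $y_0\equiv\xi\pmod J$, which determines $y_0$. The coefficient is then $J\zeta_N^{-\eta y_0}$ times a Fourier coefficient of $u$. Its absolute value is $JM\sqrt{|G|}=N\sqrt{|G|}$.
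\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $n=\tau_p+2$. By Lemma~\ref{pair} and Theorem~\ref{real}, for some $r$ there is a function $T:\Z_p^r\to\cX$ such that $\cF T$ takes its values in $\cY$. The function $u(v,h)=T(h)_v$ on $V\times\Z_p^r$ has $2p$th roots of unity as values. Its Fourier coefficients are the numbers $\Theta^r\sum_v\psi(v)\,\cF T(\xi)_v$. By \eqref{eq:flat} their squared absolute value is $2^np^r$. So we have a GBF of type $[\tau_p+2,r;2p]$, and Lemma~\ref{lift} gives (a) with $m_0=r+1$. The last statement of the theorem follows from (a), (b) and $\tau_p=t_p$.
\end{proof}

\section{GBFs From $\Z_q^n$ to $\Z_q$}

We now prove Theorem~\ref{second}. For type $[n,q]$ the odd part of the group has rank only $n$, so we need a direct construction.

Let $K=\Z_{\ell_1}\times\dots\times\Z_{\ell_s}$, where the $\ell_i$ are odd primes and $s\geq0$. Put $\langle x,y\rangle=\prod_i\zeta_{\ell_i}^{x_iy_i}$ and $\phi(x)=\langle x,x\rangle$. The characters of $K$ are the maps $x\mapsto\langle x,2a\rangle$. The sum $\Theta_K=\sum_x\phi(x)$ is a product of quadratic Gauss sums, and
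$$\Theta_K^2=(-1)^{(|K|-1)/2}|K|,\qquad\sum_x\phi(x)\overline{\langle x,2a\rangle}=\Theta_K\,\overline{\phi(a)}.$$

\begin{lem}\label{two}
Let $K_1,K_2$ be such groups, of orders $A$ and $B$, where $A+B=2^k$ and $k\geq2$. Label the elements of $\Z_2^k$ in any way as $v_a$ $(a\in K_1)$ and $w_b$ $(b\in K_2)$. Then the function on $\Z_2^k\times K_1\times K_2$ given by
$$u(v_a,x,y)=\langle x,2a\rangle\,\overline{\phi(a)}\,\phi(y),\qquad u(w_b,x,y)=\phi(x)\,\langle y,2b\rangle\,\overline{\phi(b)}$$
is bent.
\end{lem}

\begin{proof}
Consider the character $\psi(v)\langle x,2a\rangle\langle y,2b\rangle$. Only $v=v_a$ and $v=w_b$ contribute to the Fourier coefficient, which equals
$$\overline{\phi(a)\phi(b)}\,\big(\psi(v_a)A\,\Theta_{K_2}+\psi(w_b)B\,\Theta_{K_1}\big).$$
Since $A+B\equiv0\pmod4$, one of $\Theta_{K_1},\Theta_{K_2}$ is real and the other is purely imaginary. So the squared absolute value is $A^2B+B^2A=2^kAB$.
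\end{proof}

\begin{rmk}\label{rmk:feng}
If $A=1$ and $B=p$ is a Mersenne prime, then $u=\zeta_p^f$, and the graph of $f$ is a relative difference set with the parameters of T.~Feng's theorem \cite{TFeng}. We claim no novelty for this case of Lemma~\ref{two}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{second}]
Write $q=2N$.

(a) By Lemma~\ref{parity}, a GBF of type $[1,q]$ has a Fourier coefficient $F\in\fP\cap\overline\fP$. Then $2N=F\bar F\in\fP^2$. This is impossible, because $2$ is unramified in $\Z[\zeta_N]$.

(b) Let $M$ be the product of the primes dividing $AB$, so that $M\mid N$. The numbers $A$ and $B$ are coprime and less than $3^k$, so each prime divides $AB$ at most $k-1$ times. Multiply the function of Lemma~\ref{two} by suitable functions $\zeta_\ell^{z^2}$ in new variables $z\in\Z_\ell$, where $\ell\mid M$. This gives a GBF of type $[k,k-1;2M]$. By Lemma~\ref{lift} there is one of type $[n,n;2N]$ for every odd $n\geq k$. The special cases come from $8=1+7=3+5$, together with (a) and the constructions of \cite{Kumar} for even $n$.

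(c) For $n\geq k$, use (b) with $A=1$ and $B=p$. For $n<k$ we have $n\leq k-2=\tau_p$ by Lemma~\ref{mersenne}. The order of $2$ modulo $p$ is $k$, so $k\mid p-1$ and
$$2^{p-1}=(1+p)^{(p-1)/k}\equiv1+\tfrac{p-1}{k}\,p\not\equiv1\pmod{p^2}.$$
Hence Theorem~\ref{main}(b) applies with $m=n$.
\end{proof}

For example, identify $\Z_{14}^3$ with $\Z_2^3\times\Z_7^3$, and label the nonzero elements of $\Z_2^3$ as $w_b$, $b\in\Z_7$. Then
$$f(0,x,y,z)=2(x^2+yz),\qquad f(w_b,x,y,z)=2(2bx-b^2+yz)$$
defines a GBF of type $[3,14]$. Together with (4), Theorem~\ref{second} shows that a GBF of type $[3,2p^e]$ exists if and only if $p=7$. For $k\leq7$ the nonexistence half of Theorem~\ref{second}(c) is contained in (4); for general $k$, the bound in (4) gives only $n\geq k/2$.

\section{Conclusion and future work}

For the primes considered by Li and Deng, and for Mersenne primes, we have found the exact odd dimension at which GBFs of type $[n,m;2p^e]$ begin to exist. In particular, a nonexistence proof for type $[n,2p^e]$ with $n>t_p$ must use the rank of the odd part of the group. For type $[n,q]$ itself, the existence problem is now settled in dimension $1$, for all multiples of $7$ or $15$, and for $q=2p^e$ with $p$ a Mersenne prime.

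The number $m_0$ given by our proof is very large. So Theorem~\ref{main} yields GBFs of type $[n,2p^e]$ only when $n\geq\max(\tau_p+2,m_0)$, and it does not decide type $[t_p+2,2p^e]$ in general. The first open case of this kind is $[5,46]$. We also do not know whether $n=\tau_p$ can occur for some prime not covered by Theorem~\ref{main}(b), or whether Theorem~\ref{real} extends to $\Z_N^m$ when $N$ has several prime divisors.

\end{document}
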